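\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=1in]{geometry}

\newcommand{\LJ}{\mu\mathrm{LJ}}
\newcommand{\LK}{\mu\mathrm{LK}}
\newcommand{\TA}{\mathrm{TA}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\Linc}{\mathrm{Linc}^-}
\newcommand{\LKID}{\mathrm{LKID}^\omega}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\seq}{\longrightarrow}
\newcommand{\imp}{\supset}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\pr}[1]{\mathit{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newdefinition{definition}{Definition}
\newdefinition{remark}{Remark}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}

\title{Finite-Variable Completeness for a Logic with Induction and Co-induction}
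\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A property of (co-)inductively defined relations can be proved locally, by exhibiting invariants, or globally, by an infinite derivation. Local proofs are weaker, and G\"odel's theorem is the usual explanation. We remove that obstacle by taking true arithmetic as axioms, and determine exactly what the local rules then prove in first-order logic with least and greatest fixed points. For Horn definitions and their duals, in both intuitionistic and classical logic, a sequent has a local proof if and only if it has an $\omega$-proof that uses finitely many variables. For arbitrary sequents of the classical logic, with arithmetic taken schematically, local provability coincides with validity in the complete Boolean models of some finite dimension. It follows that (co-)induction and cyclic proofs are incomplete for a reason unrelated to arithmetic: whatever auxiliary definitions they use, they cannot prove Ramsey's theorem for triangles on an abstract domain. Tiu and Momigliano's rules for non-monotone definitions do prove it, provided their invariants may contain free variables. Adding these rules makes the classical logic complete for Horn definitions, relative to arithmetic.
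\end{abstract}

\end{frontmatter}

\section{Introduction}

Operational semantics, type systems and transition relations are commonly given as least or greatest fixed points of first-order clauses. There are two established ways to reason about such definitions in a sequent calculus. A \emph{local} proof is a finite tree whose induction and co-induction rules ask for an explicit invariant~\cite{ml71,tm10,baelde12}. A \emph{global} proof merely unfolds the definitions. It is an infinite tree, or a finite graph, and it is correct by virtue of a condition on the whole~\cite{bs11}. Tiu and Momigliano close their paper on the logic $\Linc$ by asking how the two compare~\cite{tm10}. Much has since been learnt about the global proofs that are finite graphs, called cyclic proofs. They can be stronger than local proofs over a fixed set of definitions~\cite{bt19}, and the difference disappears in the presence of arithmetic~\cite{bt17,simpson17}.

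Unrestricted global proofs are less well understood. For Horn definitions they establish every classically valid sequent~\cite{bs11}. Validity is $\Pi^1_1$-complete~\cite{it26}, so no finitary calculus can match them. This argument, however, only finds a gap inside arithmetic. It does not tell us whether induction and co-induction are adequate principles for reasoning about the \emph{data}. In the spirit of Cook's relative completeness~\cite{cook78}, we separate the two issues. We give the local calculus a second sort, for natural numbers, and take every true sentence about that sort as an axiom. What can it then prove about the data?

We show that exactly one limitation remains: a local proof cannot keep track of unboundedly many individuals at once. Our local calculus allows arbitrary positive fixed points, nested and interleaved, over both sorts. The results are as follows.
\begin{itemize}
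\item A sequent over Horn definitions and their co-inductive duals is locally provable from true arithmetic if and only if it has a derivation with the $\omega$-rule in which only finitely many variables occur. This holds intuitionistically and classically (Theorem~\ref{th:width}).
\item An arbitrary sequent about the data is classically provable from true arithmetical schemes if and only if it holds in all complete Boolean models of some finite dimension (Theorem~\ref{th:general}).
\item Ramsey's theorem for triangles can be stated with a single Horn definition, and it fails these conditions (Theorem~\ref{th:ramsey}). Hence neither explicit (co-)induction nor cyclic proof is complete relative to arithmetic.
\item The rules of $\Linc$ also apply to \emph{non-monotone} definitions, a feature that Tiu and Momigliano expected to add little reasoning power. If invariants may contain free variables, it adds precisely what is missing. One such definition yields a proof of the Ramsey sequent, and the extended classical calculus is complete for Horn definitions relative to arithmetic (Theorems~\ref{th:ramproof} and~\ref{th:complete}). In particular, the second-order encoding of fixed points is not faithful.
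\end{itemize}

Two constructions do most of the work. To pass from local to global proofs, we complete the Lindenbaum algebras of finite-variable logic. The result need not be the algebra of relations of any structure, but it has all fixed points and its numbers are standard, so local proofs are sound in it. To pass back, we define by interleaved fixed points a truth predicate for the formulae in a given number of variables, and we verify an infinite derivation by a single induction.

All our results concern first-order logic. The $\lambda$-terms of full $\Linc$ can code finite sequences of data, and we claim no incompleteness for that setting.

Section~\ref{sec:logic} presents the local and global calculi. Section~\ref{sec:frames} introduces the finite-dimensional models and shows how to obtain them from theories. Section~\ref{sec:main} contains the main results: after constructing the truth predicate (Subsection~\ref{sec:truth}), we prove the two characterizations (Subsections~\ref{sec:cont} and~\ref{sec:arb}), treat Ramsey's theorem (Subsection~\ref{sec:ramsey}) and turn to non-monotone definitions (Subsection~\ref{sec:nonmon}). Section~\ref{sec:related} discusses related work. Two routine proofs are given in the appendix.

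\section{The Logic $\LJ$}
\label{sec:logic}

We work in two-sorted first-order logic with equality. The \emph{data} sort has variables $x,y,z$, a finite signature of relation symbols, and no function symbols (a function can be given by its graph). The \emph{number} sort has a symbol for each primitive recursive function and relation. No primitive symbol connects the two sorts. We use $u,v$ for variables of either sort, identify $\alpha$-equivalent formulae, and write $\neg A$ for $A\imp\bot$. An \emph{abstraction} is an expression $S=\lambda\vec u.A$, possibly with free variables. We often use set notation for abstractions; for example, $S\subseteq S'$ stands for $\forall\vec u.\,S\,\vec u\imp S'\,\vec u$.

The \emph{first-order rules} are those of Gentzen's LJ, including cut, together with the equality rules of Figure~\ref{fig:rules}. In the classical case they also include the initial sequents $\seq A\lor\neg A$.

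\begin{figure}
\[
\frac{\Gamma[v/u]\seq C[v/u]}{u=v,\Gamma\seq C}\ \mathrm{eq}\mathcal L
\qquad\qquad
\frac{}{\Gamma\seq t=t}\ \mathrm{eq}\mathcal R
\]
\[
\frac{B\,S\,\vec u\seq S\,\vec u\qquad \Gamma,S\,\vec t\seq C}{\Gamma,\mu B\,\vec t\seq C}\ \mathrm I\mathcal L
\qquad\qquad
\frac{\Gamma\seq B\,(\mu B)\,\vec t}{\Gamma\seq\mu B\,\vec t}\ \mathrm I\mathcal R
\]
\[
\frac{\Gamma,B\,(\nu B)\,\vec t\seq C}{\Gamma,\nu B\,\vec t\seq C}\ \mathrm{CI}\mathcal L
\qquad\qquad
\frac{\Gamma\seq S\,\vec t\qquad S\,\vec u\seq B\,S\,\vec u}{\Gamma\seq\nu B\,\vec t}\ \mathrm{CI}\mathcal R
\]
\caption{Equality and fixed point rules. The variables $\vec u$ are fresh.}
\label{fig:rules}
\end{figure}

\subsection{Induction and co-induction}

A \emph{body} is an expression $B=\lambda X\lambda\vec u.A$, where the predicate variable $X$ takes arguments of the sorts of $\vec u$. If every occurrence of $X$ is positive, that is, to the left of an even number of implications, then $\mu B$ and $\nu B$ are predicates. The formula $A$ may contain further fixed points and free individual and predicate variables. Definitions can therefore be nested and interleaved, and they can mix the two sorts.

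The calculus $\LJ$ consists of the first-order rules and the fixed point rules of Figure~\ref{fig:rules}; $\LK$ is its classical version. In a \emph{standard structure} the numbers are $\Nat$, and $\mu B$ and $\nu B$ denote least and greatest fixed points. A sequent is \emph{valid} if it holds in all standard structures.

We shall argue informally within these calculi, using the following familiar facts. Bodies are provably monotone, and equivalent abstractions may replace each other in any formula; both facts are shown by induction on formulae. The predicates $\mu B$ and $\nu B$ are provably fixed points of $B$. Finally, a hypothesis $G$ may be used when checking an invariant $S$: replace $S$ by $\lambda\vec u.\,G\imp S\,\vec u$ in $\mathrm I\mathcal L$, and by $\lambda\vec u.\,G\land S\,\vec u$ in $\mathrm{CI}\mathcal R$.

\subsection{Arithmetic}

A formula is \emph{arithmetical} if it does not mention the data sort or its signature. It is a \emph{data formula} if it does not mention the number sort. Both kinds may contain fixed points.

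\begin{definition}[True arithmetic]
$\TA$ is the set of arithmetical sentences that are true in $\Nat$. A \emph{true scheme} is an arithmetical formula $\alpha(P)$ whose only free variable is a unary predicate variable $P$, and which is true for every $P\subseteq\Nat$. $\TS$ is the set of instances $\alpha(S)$ of true schemes, where $S=\lambda n.A$ and $A$ is any formula.
\end{definition}

We write $\LJ+\TA$ for $\LJ$ with an initial sequent $\seq\alpha$ for each $\alpha\in\TA$, and similarly for the other combinations. Note that $\TA\subseteq\TS$. Since $\TA$ says that every number belongs to $\mu(\lambda X\lambda n.\,\forall n'<n.\,X\,n')$, the calculus $\LJ+\TA$ has induction on numbers for all formulae.

\subsection{Global derivations}

\begin{definition}[Continuous sequents]
A sequent of data formulae is \emph{continuous} if it has no free predicate variables, all fixed point expressions in it are closed, and their bodies follow the grammar $E$ in the case of $\mu$ and the grammar $U$ in the case of $\nu$:
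\[
E::=A\mid X\,\vec y\mid E\land E\mid E\lor E\mid\exists y.E
\qquad\qquad
U::=A\mid X\,\vec y\mid U\land U\mid A\imp U\mid\forall y.U .
\]
Here $A$ ranges over formulae in which $X$ does not occur.
\end{definition}

This covers Horn definitions, their iterations, and their co-inductive duals. The \emph{approximants} of $p=\mu B$ are $p^0=\lambda\vec x.\bot$ and $p^{n+1}=B\,p^n$. Those of $p=\nu B$ are defined in the same way, starting from $\top$.

\begin{definition}[$\omega$-derivations]
Given a continuous sequent, regard the finitely many fixed point expressions in it, including the nested ones, as atomic predicates. An \emph{$\omega$-derivation} of the sequent is a well-founded tree of first-order data sequents over these predicates and the signature. It is built from the first-order rules and from
\[
\frac{}{p^n\,\vec y\seq p\,\vec y}\quad
\frac{\{\Gamma,p^n\,\vec y\seq C\}_{n\in\Nat}}{\Gamma,p\,\vec y\seq C}\quad(p=\mu B),
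\qquad
\frac{}{p\,\vec y\seq p^n\,\vec y}\quad
\frac{\{\Gamma\seq p^n\,\vec y\}_{n\in\Nat}}{\Gamma\seq p\,\vec y}\quad(p=\nu B).
\]
\end{definition}

Thus an $\omega$-derivation may use cuts, but it contains no invariants, no auxiliary definitions and no number terms.

\begin{definition}[Width]
A first-order formula or sequent has \emph{width} at most $k$ if, after renaming bound variables, at most $k$ distinct variables occur in it. A derivation has width at most $k$ if all its sequents do.
\end{definition}

Width bounds neither size nor quantifier depth. A formula has width at most $k$ exactly when each subformula has at most $k$ free variables and each quantified subformula has fewer than $k$. Hence substituting variables for variables does not increase width, and the approximants of a predicate have bounded width. One inference of width $k$ involves at most $2k$ free variables. So a derivation of width $k$ can be renamed, from the root upwards, into one that uses only $2k$ variables altogether.

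\section{Frames}
\label{sec:frames}

A structure $M$ provides, for each finite set $\Sigma$ of variables, the algebra of subsets of $M^\Sigma$. A frame retains only the laws that connect these algebras, and only for $\Sigma$ of bounded size. It is a truncated hyperdoctrine~\cite{lawvere69}.

\begin{definition}[Frame]
Fix a number $K$, and call a set of at most $K$ data variables a \emph{context}. A \emph{frame of dimension $K$} assigns a complete Heyting algebra $H(\Sigma)$ to each context. To each function $\theta:\Sigma\to\Sigma'$ it assigns, functorially, a map $a\mapsto a\theta$ from $H(\Sigma)$ to $H(\Sigma')$ that preserves implication and all meets and joins. For $x\notin\Sigma$, the \emph{weakening} map $H(\Sigma)\to H(\Sigma,x)$ therefore has a left adjoint $\exists_x$ and a right adjoint $\forall_x$. The frame also assigns an element of $H(x_1,\dots,x_r)$ to each $r$-ary relation symbol, and an element $e$ of $H(x_1,x_2)$ to equality. We require the following.
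\begin{description}
\item[F1] $(\exists_xa)\theta=\exists_y(a\,\theta[x\mapsto y])$ and $(\forall_xa)\theta=\forall_y(a\,\theta[x\mapsto y])$, whenever $\theta:\Sigma\to\Sigma'$, both contexts have fewer than $K$ elements, $x\notin\Sigma$ and $y\notin\Sigma'$.
\item[F2] Weakening is injective.
\item[F3] $e(y,y)=1$ and $e(y,z)\land a=e(y,z)\land a[z/y]$, for $y,z\in\Sigma$ and $a\in H(\Sigma)$.
\end{description}
The frame is \emph{Boolean} if each $H(\Sigma)$ is.
\end{definition}

\subsection{Interpreting derivations}

Let the free data variables of $A$ lie in $\Sigma$. A \emph{valuation} $\eta$ gives a number to each free number variable. To each free predicate variable with $l$ number arguments and $r$ data arguments it gives a function $\Nat^l\to H(\Sigma,x_1,\dots,x_r)$, where the $x_i$ are fresh. We define $\sem A^\eta_\Sigma\in H(\Sigma)$ as follows.
\begin{itemize}
\item Atoms of the number sort have value $0$ or $1$. Other atoms are obtained from the value of their predicate by substitution.
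\item Connectives are the Heyting operations, and number quantifiers are meets and joins over $\Nat$.
\item Data quantifiers are $\forall_x$ and $\exists_x$. The valuation is weakened on entering their scope.
\item $\mu B$ and $\nu B$ are the least and greatest fixed points of the monotone map $\sem B$ on the complete lattice of functions $\Nat^l\to H(\Sigma,x_1,\dots,x_r)$.
\end{itemize}
This makes sense once $K$ is large enough for $A$ and $\Sigma$, which we always assume. A sequent $\Gamma\seq C$ \emph{holds} in the frame if $\bigwedge\sem\Gamma^\eta_\Sigma\le\sem C^\eta_\Sigma$ for all $\eta$. A frame restricts to every smaller dimension, so a sequent that holds in all frames of dimension $K$ also holds in all frames of larger dimension.

By induction on $A$ we have
\begin{equation}
\label{eq:subst}
\sem{A\theta}^{\eta\theta}_{\Sigma'}=\sem A^\eta_\Sigma\,\theta
\qquad\text{and}\qquad
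\sem{A[S/X]}^\eta_\Sigma=\sem A_\Sigma^{\eta[X\mapsto\sem S]}.
\end{equation}
In the first identity, the quantifier cases are \textbf{F1}. A fixed point is reached by transfinite iteration from $0$ or $1$. The map $\theta$ commutes with the successor steps by the induction hypothesis, and with the limit steps because it preserves joins and meets. By (\ref{eq:subst}) and \textbf{F2}, whether a sequent holds does not depend on the choice of $\Sigma$.

\begin{lemma}[Soundness]
\label{lm:sound}
A sequent derivable in $\LJ+\TA$ holds in all frames of some dimension. A sequent derivable in $\LK+\TS$ holds in all Boolean frames of some dimension.
\end{lemma}
\begin{proof}
The derivation is finite, so we can choose $K$ large enough to evaluate all its formulae in a context that contains all its free data variables. The propositional rules and the rules for number quantifiers are sound in any complete Heyting algebra. The rules for data quantifiers follow from the adjunctions and (\ref{eq:subst}), and the equality rules from \textbf{F3}. The left premise of $\mathrm I\mathcal L$ says that $\sem S$ is a pre-fixed point of $\sem B$, so $\sem{\mu B}\le\sem S$. The rule $\mathrm I\mathcal R$ is sound because $\sem{\mu B}$ is a fixed point. Co-induction is dual.

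The set $\{0,1\}$ is closed under implication and under all meets and joins, hence under the iterations that compute fixed points. So an arithmetical sentence receives its truth value in $\Nat$, and $\TA$ is sound.

It remains to treat an instance $\alpha(S)$ of a true scheme in a Boolean frame. Let $\mathbb B=H(\Sigma)$ and $f=\sem S:\Nat\to\mathbb B$. Since $\alpha$ is arithmetical, the value of $\alpha(S)$ is computed from $f$ inside $\mathbb B$. Suppose this value is not $1$. Take a countable elementary submodel $N$ of a sufficiently large initial segment of the universe of sets, with $\mathbb B,f\in N$. If $F\in N$ is a subset of $\mathbb B$, then by elementarity $\bigvee F$ is the join of $F\cap N$ in the algebra $\mathbb B\cap N$. The Rasiowa--Sikorski lemma gives a homomorphism $h:\mathbb B\cap N\to\{0,1\}$ that sends the value of $\alpha(S)$ to $0$ and preserves these countably many joins, and hence the corresponding meets.

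We claim that $h(\sem A^\eta)$ is the truth value of $A$ in $\Nat$ under $h\circ\eta$, for every subformula $A$ of $\alpha$ and every $\eta\in N$. Only the fixed point cases need an argument. For $\mu B$, put $g_\xi=\bigvee_{\zeta<\xi}\sem B(g_\zeta)$. This sequence, up to its closure ordinal, belongs to $N$. For $\xi\in N$, the relation $h\circ g_\xi$ is therefore the union of the relations $B(h\circ g_\zeta)$ with $\zeta\in N\cap\xi$. By induction on $\xi$, it is contained in the least fixed point of $B$ in $\Nat$. At the closure ordinal it is itself a fixed point, so it is the least one. The case of $\nu B$ is dual. The claim shows that $\alpha$ is false of the set $h\circ f$, a contradiction. \qed
\end{proof}

Frames are also sound for proofs by infinite descent, as long as their width is bounded. In the classical system $\LKID$~\cite{bs11}, inductive predicates are given by finitely many Horn productions and are unfolded by case rules. A proof is a possibly infinite tree in which every infinite branch eventually follows a trace of antecedent atoms that is unfolded infinitely often. Cyclic proofs are those with finitely many distinct subtrees, so they have finite width. The next lemma is proved in the appendix.

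\begin{lemma}
\label{lm:descent}
If a continuous sequent has an $\LKID$ proof of finite width, possibly with auxiliary inductive predicates, then it holds in all Boolean frames of some dimension.
\end{lemma}

\subsection{Completing theories}

Consider first-order data formulae over any stock of atomic predicates that includes the signature. A \emph{$k$-theory} is a set $P$ of sentences of width at most $k$ with the following property: if $\Gamma\subseteq P$, $A$ is a sentence, and $\Gamma\seq A$ has a finite first-order derivation of width at most $k$, then $A\in P$. The theory is \emph{classical} if this holds for classical derivations.

Let $P$ be a $2K$-theory. For $|\Sigma|\le K$, let $L(\Sigma)$ consist of the formulae of width at most $2K$ with free variables in $\Sigma$. Put $A\le A'$ if the universal closure of $A\imp A'$ is in $P$, and identify equivalent formulae. Then $L(\Sigma)$ is a Heyting algebra, which is Boolean if $P$ is classical. Substitutions are homomorphisms, and the quantifiers are adjoint to weakening.

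\begin{lemma}[Completion]
\label{lm:completion}
There is a frame of dimension $K$, Boolean if $P$ is classical, such that $L(\Sigma)\subseteq H(\Sigma)$ and every element of $H(\Sigma)$ is both a join and a meet of elements of $L(\Sigma)$. The inclusions preserve connectives, quantifiers, substitutions, and all meets and joins that exist in $L(\Sigma)$. Equality and the relation symbols are interpreted by their own atoms.
\end{lemma}
\begin{proof}
Let $H(\Sigma)$ be the MacNeille completion of $L(\Sigma)$. It is a complete Heyting algebra, Boolean if $L(\Sigma)$ is. The algebra $L(\Sigma)$ is join-dense and meet-dense in it, and the inclusion preserves implication and all existing meets and joins~\cite{hb04}. We have to extend the substitutions.

Let $f:L(\Sigma)\to L(\Sigma')$ be the substitution given by $\theta$. After a renaming we may assume that $\Sigma$ is disjoint from $\Sigma'=\{\vec y\}$. Put
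\[
l\,A=\exists\vec y.\Big(\bigwedge_{x\in\Sigma}x=x\theta\Big)\land A,
\qquad\qquad
r\,A=\forall\vec y.\Big(\bigwedge_{x\in\Sigma}x=x\theta\Big)\imp A.
\]
These formulae have width at most $2K$. The quantifier and equality rules show, within the same width, that $l$ is left adjoint and $r$ is right adjoint to $f$.

For a monotone map $g$ between two of the algebras $L$, define maps between their completions by $g^\vee a=\bigvee\{gA\mid A\le a\}$ and $g^\wedge a=\bigwedge\{gA\mid A\ge a\}$. Both extend $g$. By density, each of $f^\vee a\le b$ and $a\le r^\wedge b$ says that $fA\le A'$ for all $A\le a$ and $A'\ge b$. So $f^\vee$ has the right adjoint $r^\wedge$ and preserves joins. Dually, $f^\wedge$ has the left adjoint $l^\vee$ and preserves meets.

Clearly $f^\vee\le f^\wedge$. Conversely, if $A\le f^\wedge a$ and $f^\vee a\le A'$, then $lA\le a\le rA'$, and so
\[
A\le f\,l\,A\le f\,r\,A'\le A'.
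\]
By density $f^\vee=f^\wedge$, and we take this map as the action of $\theta$. It preserves implication, because $a\imp b$ is the meet of all $A\imp A'$ with $A\le a$ and $A'\ge b$. Its adjoints extend $l$ and $r$, so $\exists_x$ and $\forall_x$ extend the quantifiers.

Functoriality, \textbf{F1} and \textbf{F3} are identities that hold on $L$. So is the identity $\exists_xa=a$ for weakened $a$, which implies \textbf{F2}. In each identity that involves $a$, both sides preserve all joins in $a$, or both sides preserve all meets. By density the identities hold on $H$. \qed
\end{proof}

\section{Local provability in $\LJ$}
\label{sec:main}

Lemmas~\ref{lm:sound} and~\ref{lm:completion} lead from local proofs to finite-variable logic. For the opposite direction, the local calculus must reason uniformly about infinitely many formulae. It cannot quantify over finite sequences of data, so the usual definition of satisfaction is not available. When the number of variables is bounded, however, an assignment is just a tuple.

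\subsection{A truth predicate}
\label{sec:truth}

Fix a finite set $\Op$ of \emph{operators}. An operator $O$ is an abstraction of a data formula, with no free individual variables and with free predicate variables $Y_1,\dots,Y_l$, where $l\ge0$. The \emph{$\Op$-formulae} are the first-order data formulae in which the expressions $O[S_1,\dots,S_l]$ may be used as atomic predicates. Here each $S_i$ is a closed abstraction of an $\Op$-formula. A bound on the width of an $\Op$-formula is understood to apply to these $S_i$ as well.

Fix $m$, at least as large as all the arities involved, and let $\vec x=x_1,\dots,x_m$. Choose a primitive recursive numbering $A\mapsto\code A$ of the $\Op$-formulae of width at most $m$ whose free variables are among $\vec x$.

\begin{lemma}[Truth predicate]
\label{lm:truth}
There is a predicate $T$, with one number argument and $m$ data arguments, for which $\LJ+\TA$ proves the following statements, with formulae quantified through their codes. For a closed $S=\lambda x_1\dots x_r.A$ we write $T_S$ for $\lambda x_1\dots x_r.\,\exists x_{r+1}\dots x_m.\,T\code A\vec x$.
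\begin{description}
\item[T1] $T$ commutes with the connectives and the quantifiers. For example, $T\code{A\imp A'}\vec x$ is equivalent to $T\code A\vec x\imp T\code{A'}\vec x$, and $T\code{\forall x_i.A}\vec x$ is equivalent to $\forall x_i.\,T\code A\vec x$.
\item[T2] $T\code A\vec x$ is equivalent to $A$ when $A$ is an equation or an atom of the signature, and $T\code{O[S_1,\dots,S_l]\,\vec y\,}\vec x$ is equivalent to $O(T_{S_1},\dots,T_{S_l})\,\vec y$.
\item[T3] Let $\theta$ send each $x_i$ to $x_{\theta i}$. If $y_i=z_{\theta i}$ for every $x_i$ free in $A$, then $T\code A\vec y$ is equivalent to $T\code{A\theta}\vec z$.
\item[T4] Call a sequent \emph{true} if, for all $\vec x$, $T$ holds of its succedent whenever it holds of all its antecedents. Then the intuitionistic first-order rules preserve truth. In $\LK+\TA$, so do the classical ones.
\end{description}
\end{lemma}

The proof is in the appendix. Suppose that $A$ is a fixed formula in the variables $\vec x$, built in first-order fashion from the signature, predicate variables $\vec Y$, and operators applied to those variables. Induction on $A$, using \textbf{T1}--\textbf{T3}, gives a proof of
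\begin{equation}
\label{eq:tarski}
T\code{A[\vec S/\vec Y]}\vec x\ \leftrightarrow\ A[T_{\vec S}/\vec Y]
\end{equation}
with the codes of $\vec S$ as free variables.

\subsection{Continuous sequents}
\label{sec:cont}

Let $\Op$ consist of the fixed point expressions of a continuous sequent. These are closed, so they are operators with $l=0$. Take $m$ at least as large as the widths of their bodies.

\begin{lemma}
\label{lm:approx}
$\LJ+\TA$ proves $p=\bigcup_nT_{p^n}$ for each $p=\mu B$ in $\Op$, and $p=\bigcap_nT_{p^n}$ for each $p=\nu B$ in $\Op$. Here $n$ is a number variable.
\end{lemma}
\begin{proof}
Write $P_n$ for $T_{p^n}$. By (\ref{eq:tarski}), $P_{n+1}=B\,P_n$.

If $p=\mu B$, then $P_0$ is empty, and induction on $n$ gives $P_n\subseteq P_{n+1}$ and $P_n\subseteq p$. Let $S=\bigcup_nP_n$. By induction on the grammar $E$, the formula $E[S/X]$ implies $\exists n.\,E[P_n/X]$; at a conjunction, take the larger of the two indices. Hence $B\,S\subseteq S$, and $p\subseteq S$ by $\mathrm I\mathcal L$.

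If $p=\nu B$, then $p\subseteq P_n$ by induction on $n$. Let $S=\bigcap_nP_n$. By induction on the grammar $U$, the formula $\forall n.\,U[P_n/X]$ implies $U[S/X]$. Hence $S\subseteq B\,S$, and $S\subseteq p$ by $\mathrm{CI}\mathcal R$. \qed
\end{proof}

\begin{thm}
\label{th:width}
For a continuous sequent the following are equivalent:
\begin{enumerate}
\item it is derivable in $\LJ+\TA$;
\item it holds in all frames of some dimension;
\item it has an $\omega$-derivation of finite width.
\end{enumerate}
The same is true of $\LK+\TA$, Boolean frames and classical $\omega$-derivations.
\end{thm}
\begin{proof}
The argument is the same for both logics. The implication (1)$\Rightarrow$(2) is Lemma~\ref{lm:sound}.

(2)$\Rightarrow$(3). Suppose $\Gamma\seq C$ holds in all frames of dimension $K$. Let $P$ be the set of sentences that have an $\omega$-derivation of width at most $2K$. This is a $2K$-theory, and Lemma~\ref{lm:completion} turns it into a frame. The rules for approximants say that $p$ is the join of the $p^n$ in $L$ if $p=\mu B$, and their meet if $p=\nu B$. The same is then true in $H$.

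We show by induction that each subformula of $\Gamma\seq C$, including those inside bodies, denotes itself. When the subformula contains the variable $X$ of a body, we mean that it denotes $A[S/X]$ whenever $X$ is given the value of a closed abstraction $S$ from $L$. Lemma~\ref{lm:completion} covers all cases except fixed points.

Let $p=\mu B$. By (\ref{eq:subst}) we may evaluate $p$ in the empty context, and by the induction hypothesis $\sem B$ sends $p^n$ to $p^{n+1}$. Every construct in the grammar $E$ preserves joins of increasing sequences, so $\sem p=\bigvee_np^n=p$. Every construct in the grammar $U$ preserves non-empty meets, which settles $p=\nu B$ in the same way.

It follows that $\bigwedge\Gamma\le C$ in $L$. Hence $\Gamma\seq C$ has an $\omega$-derivation of width at most $2K$.

(3)$\Rightarrow$(1). Choose $m$ so that the derivation can be written with the variables $x_1,\dots,x_m$, and so that Lemma~\ref{lm:approx} applies. The inferences on sequents in these variables can be numbered so that the conclusion of an inference, and the relation of being one of its premises, are primitive recursive. Let $\pr{Prov}$ be the least set of sequent codes that contains the conclusion of an inference whenever it contains all the premises. This is an arithmetical fixed point, so $\pr{Prov}\code{\Gamma\seq C}$ is an axiom of $\TA$.

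By \textbf{T4} and Lemma~\ref{lm:approx}, $\LJ+\TA$ proves that every inference preserves truth. One application of $\mathrm I\mathcal L$ to $\pr{Prov}$ shows that $\Gamma\seq C$ is true. By (\ref{eq:tarski}), the sequent itself follows. \qed
\end{proof}

\begin{corollary}
A continuous sequent with an $\LKID$ proof of finite width, cyclic or not, is derivable in $\LK+\TA$.
\end{corollary}
\begin{proof}
Combine Lemma~\ref{lm:descent} with Theorem~\ref{th:width}. \qed
\end{proof}

With a single inductive hypothesis, the criterion can be stated in terms of ordinary first-order proofs.

\begin{corollary}
Let $\Gamma,p\,\vec y\seq C$ be continuous, where $p=\mu B$ and no fixed point occurs in $\Gamma$, $C$ or $B$. This sequent is derivable in $\LJ+\TA$ if and only if the sequents $\Gamma,p^n\,\vec y\seq C$ have finite first-order derivations whose width is bounded independently of $n$. The same holds classically.
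\end{corollary}
\begin{proof}
Such derivations combine into an $\omega$-derivation of finite width. Conversely, let the sequent hold in all frames of dimension $K$, and complete the least $2K$-theory over the signature. In that frame first-order formulae denote themselves, and $p^n\le\sem p$. So each $\Gamma,p^n\,\vec y\seq C$ has a finite derivation of width at most $2K$. \qed
\end{proof}

\subsection{Arbitrary sequents}
\label{sec:arb}

In general a fixed point is not reached in $\omega$ steps, and a completion need not preserve it. We shall make sure that it is preserved by giving a name to the largest stage of the iteration that is contained in a given relation. The required operator comes from Moschovakis's stage comparison relation~\cite{mosch74}. We check that the local rules suffice to establish the one property of it that we need. In the next lemma, $x,y,z$ stand for tuples.

\begin{lemma}
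\label{lm:stage}
For each predicate $\mu B$ on data there is a predicate $\prec$, with the same free variables, that has the following property. Put $S_x=\{y\mid y\prec x\}$ and $\sigma Q=\bigcap_{z\notin Q}S_z$. Then $\LK$ proves, for every abstraction $Q$: if $\mu B\not\subseteq Q$, there is an $x\notin Q$ such that
\[
S_x=\sigma Q\subseteq Q\qquad\text{and}\qquad x\in B(\sigma Q).
\]
\end{lemma}
\begin{proof}
Put $R_x=\{z\mid x\notin B\,S_z\}$, and define $\prec$ as the least fixed point of
\[
x\prec y\ \leftrightarrow\ y\notin B\,R_x .
\]
The right-hand side is positive in $\prec$. Call an abstraction $A$ \emph{regular} if
\[
\text{(i) } A\subseteq BA,\qquad
\text{(ii) } z\in A\text{ implies }B\,S_z\subseteq A,\qquad
\text{(iii) } z\notin A\text{ implies }A\subseteq S_z .
\]
The union of a definable family of regular sets is regular.

Let $A$ be regular and $y\in BA\setminus A$. By (ii), $A\subseteq R_x$ for every $x\notin A$. Hence $y\in B\,R_x$ for every such $x$, that is, $S_y\subseteq A$. Together with (iii) this gives $S_y=A$. If $z\notin A$, then $y\in BA\subseteq B\,S_z$ by (iii), so $R_y=A$ as well.

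It follows that $BA$ is regular. Condition (i) holds by monotonicity. Condition (ii) holds on $A$ by assumption, and on $BA\setminus A$ because $S_y=A$ there. For (iii), let $z\notin BA$. Then $A\subseteq S_z$, and each $y\in BA\setminus A$ satisfies $y\prec z$ because $R_y=A$.

Now let $G$ be the union of those sets $B\,S_y$ for which $S_y$ is regular and $B\,S_y\subseteq Q$. Then $G$ is regular and $G\subseteq Q$. Since $\mu B\not\subseteq G$, the rule $\mathrm I\mathcal L$ shows that there is a $y\in BG\setminus G$, and then $S_y=G$. If $BG$ were contained in $Q$, it would be one of the sets in the union, contradicting $y\notin G$. So there is an $x\in BG\setminus Q$, and again $S_x=G$. Finally, $G\subseteq\sigma Q$ by (iii), and $\sigma Q\subseteq S_x$ because $x\notin Q$. \qed
\end{proof}

\begin{thm}
\label{th:general}
A sequent of data formulae without free predicate variables is derivable in $\LK+\TS$ if and only if it holds in all Boolean frames of some dimension.
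\end{thm}
\begin{proof}
One direction is Lemma~\ref{lm:sound}. By the same lemma, both conditions are invariant under provable equivalence in $\LK$. We may therefore assume that we are given a sentence $\varphi$. We may assume that $\nu$ does not occur in it, since $\nu B$ is the complement of $\mu(\lambda X.\neg B\neg X)$. We may also assume that no fixed point expression in it has free individual variables: working from the outside in, turn such variables into extra arguments.

Suppose $\varphi$ holds in all Boolean frames of dimension $K$, and put $k=2K$. For each subexpression $\pi=\mu B$ of $\varphi$, with free predicate variables $\vec Y$, let $\Op$ contain two operators: $\pi$ itself, and the operator $\sigma$ of Lemma~\ref{lm:stage}, whose predicate variables are $\vec Y$ and $Q$. In what follows, $\vec S$, $Q$ and $Q'$ range over closed $\Op$-abstractions of width at most $k$ and of the appropriate arities. Once $\vec S$ has been substituted for $\vec Y$, the expressions $\pi$, $BQ$ and $\sigma Q$ are again such abstractions.

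Let $P$ be a set of $\Op$-sentences. For given $\pi$ and $\vec S$, let $\Acc$ be the least set that contains $Q$ whenever
\[
(B(\sigma Q)\subseteq Q)\notin P
\qquad\text{and}\qquad
\text{every $Q'$ with $(\sigma Q\subseteq Q')\notin P$ is in $\Acc$.}
\]
Call $P$ \emph{good} if it is a classical $k$-theory and, for all $\pi$ and $\vec S$:
\begin{description}
\item[(a)] $(B\pi\subseteq\pi)\in P$;
\item[(b)] every $Q$ with $(\pi\subseteq Q)\notin P$ is in $\Acc$.
\end{description}
The statement ``if $P$ is good then $\varphi\in P$'' is expressed by an arithmetical formula $\alpha(P)$. We show that $\alpha$ is a true scheme, and that one of its instances implies $\varphi$.

\paragraph{The scheme is true}
Let $P$ be good, and complete it to a Boolean frame by Lemma~\ref{lm:completion}. We show by induction that each subformula $A$ of $\varphi$ denotes $A[\vec S/\vec Y]$ when its predicate variables have the values $\vec S$. This suffices: $\varphi$ has value $1$, so it then belongs to $P$.

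The only case to consider is $\pi=\mu B$, which we may evaluate in the empty context. Let $I=\sem\pi$. By the induction hypothesis, $\sem B$ sends each $Q$ to $BQ$, so $I\le\pi$ by (a). Suppose $I\ne\pi$, and let $U=\{Q\mid I\le Q\}$. By density, some member of $U$ is not above $\pi$, so $U$ meets $\Acc$ by (b). Choose $Q\in U$ that enters $\Acc$ at the earliest possible stage. Every $Q'$ with $\sigma Q\not\le Q'$ enters earlier, and hence is not in $U$. Thus $\sigma Q$ is a lower bound of $U$, and $\sigma Q\le I$. But then
\[
B(\sigma Q)\le\sem B(I)=I\le Q,
\]
which contradicts $Q\in\Acc$.

\paragraph{An instance implies $\varphi$}
Take the truth predicate for $\Op$ with $m=2k$, and let $P$ be the abstraction that defines the set of true sentences of width at most $k$. By (\ref{eq:tarski}), it is enough to prove in $\LK+\TA$ that $P$ is good. It is a classical $k$-theory by \textbf{T4} and induction on finite derivations. Fix the codes of $\vec S$, and read $\pi$, $B$ and $\sigma$ with $T_{\vec S}$ in place of $\vec Y$. By (\ref{eq:tarski}), condition (a) is then an instance of $\mathrm I\mathcal R$.

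Suppose (b) fails. Let $J$ be the intersection of the relations $T_Q$ with $Q\notin\Acc$. Then $\pi\not\subseteq J$. Lemma~\ref{lm:stage} gives an $x\notin J$ with $S_x=\sigma J\subseteq J$ and $x\in B(\sigma J)$. Choose $Q\notin\Acc$ with $x\notin T_Q$. Since $J\subseteq T_Q$, we have $\sigma J\subseteq\sigma T_Q\subseteq S_x$, so $\sigma T_Q=\sigma J$. The element $x$ now shows that $B(\sigma T_Q)\not\subseteq T_Q$. Moreover, $\sigma T_Q\subseteq J\subseteq T_{Q'}$ for every $Q'\notin\Acc$. These are the two conditions for $Q\in\Acc$, a contradiction. \qed
\end{proof}

\subsection{Ramsey's theorem}
\label{sec:ramsey}

We now show that finite width is a real restriction. In this subsection all variables, including $c$ and $d$, are data variables. Read $\pr{col}\,c\,x\,y$ as ``the pair $x,y$ has colour $c$'', and $\pr{below}\,c\,x\,y$ as ``it has a colour that comes before $c$''. There is one definition,
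\[
\pr{fin}=\mu\big(\lambda X\lambda d.\ \pr{zero}\,d\lor\exists c.\,X\,c\land\pr{succ}\,c\,d\big).
\]
Let $\Ram$ be the continuous sequent $H_1,\dots,H_6\seq\bot$, where the hypotheses are the universal closures of:
\[
\begin{array}{ll}
H_1: & x<y\land y<z\imp x<z\\
H_2: & (\exists x\,y.\ x<y)\land(\forall x\,y.\ x<y\imp\exists z.\ y<z)\\
H_3: & \pr{zero}\,c\imp\neg\,\pr{below}\,c\,x\,y\\
H_4: & \pr{succ}\,c\,d\land\pr{below}\,d\,x\,y\imp\pr{col}\,c\,x\,y\lor\pr{below}\,c\,x\,y\\
H_5: & \neg(\pr{col}\,c\,x\,y\land\pr{col}\,c\,y\,z\land\pr{col}\,c\,x\,z)\\
H_6: & \exists c.\ \pr{fin}\,c\land\forall x\,y.\ x<y\imp\pr{below}\,c\,x\,y .
\end{array}
\]
The sequent is valid. Indeed, $H_1$ and $H_2$ give an infinite chain, and $H_3$, $H_4$ and $H_6$ colour its pairs with finitely many colours. By Ramsey's theorem some triangle is monochromatic, which contradicts $H_5$.

\begin{thm}
\label{th:ramsey}
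For every sufficiently large $K$, the sequent $\Ram$ fails in a finite Boolean frame of dimension $K$. Hence it is not derivable in $\LK+\TS$, and it has no $\omega$-derivation and no $\LKID$ proof of finite width. In particular it has no cyclic proof, whatever auxiliary definitions are used.
\end{thm}
\begin{proof}
We use the colours $0,\dots,K-1$ and the \emph{markers} $0,\dots,K$. A \emph{diagram} on a context $\Sigma$ consists of:
\begin{itemize}
\item a finite linear order of \emph{points};
\item a colouring of its pairs without monochromatic triangles;
\item a map that sends each variable in $\Sigma$ to a marker or a point, and reaches every point.
\end{itemize}
Let $D(\Sigma)$ be the finite set of diagrams up to isomorphism. A function $\theta:\Sigma\to\Sigma'$ induces a restriction map $D(\Sigma')\to D(\Sigma)$: compose with $\theta$ and discard the points that are no longer reached. Let $H(\Sigma)$ be the power set of $D(\Sigma)$, and let $\theta$ act by inverse image. Then $\exists_x$ is direct image. Equality holds when two variables have the same value, which gives \textbf{F3}. Every diagram extends to a further variable, which gives \textbf{F2}.

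For \textbf{F1} it suffices, by complementation, to treat $\exists$. Let $\delta\in D(\Sigma,x)$ and $\delta'\in D(\Sigma')$ have the same restriction to $\Sigma$. We need a diagram on $\Sigma',y$ that restricts to both. If the value of $x$ in $\delta$ is a marker, or is the value of a variable in $\Sigma$, give $y$ the corresponding value. Otherwise add a new point to $\delta'$. Its position and its colours relative to the points named by $\Sigma$ are copied from $\delta$, and the order is completed arbitrarily. The new point lies on fewer than $K$ edges, so each remaining edge can be given a colour that no other edge at that point has. A new triangle either comes from $\delta$ or contains one of these edges. In neither case is it monochromatic.

Interpret $\pr{zero}$ and $\pr{succ}$ in the obvious way on markers, and $<$ as the order on points. Let $\pr{col}\,c\,x\,y$ hold if $x<y$ and $c$ is the marker equal to the colour of that pair. Let $\pr{below}\,c\,x\,y$ hold if $x<y$ and $c$ is a marker greater than that colour. Then $H_1$, $H_3$, $H_4$ and $H_5$ hold in every diagram. The hypothesis $H_2$ holds because a new last point can be added, as above. By induction on markers, $\sem{\pr{fin}}$ contains every marker, so the marker $K$ witnesses $H_6$. Thus all the hypotheses have value $1$ in the two-element algebra $H(\emptyset)$, and $\Ram$ fails.

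The remaining assertions follow from Lemmas~\ref{lm:sound} and~\ref{lm:descent} and Theorem~\ref{th:width}. \qed
\end{proof}

Ramsey's theorem for colourings of \emph{numbers} is of course available to the calculus. What it cannot do is choose a long enough chain of data to which to apply that theorem.

\subsection{Non-monotone definitions}
\label{sec:nonmon}

In $\Linc$, a co-inductive definition $q\,\vec u\stackrel{\nu}{=}B\,q\,\vec u$ may have any closed body, positive or not~\cite{tm10}. Its right rule is $\mathrm{CI}\mathcal R$, with $q$ in place of $\nu B$. Its left rules are
\[
\frac{\Gamma,B\,X^q\,\vec t\seq C}{\Gamma,q\,\vec t\seq C}
\qquad\qquad
\frac{\Gamma,B\,X^q\,\vec t\seq C}{\Gamma,X^q\,\vec t\seq C}
\]
where $X^q$ is a predicate parameter, fresh in the first rule. These rules are sound for standard structures if $X^q$ ranges over the post-fixed points of $B$ and $q$ denotes their union. Let $\LJ^+$ and $\LK^+$ be the extensions of our calculi by such definitions, where the invariant $S$ may contain free variables.

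\begin{remark}[Closed invariants]
The rules in~\cite{tm10} place no explicit condition on $S$, but the cut reductions there substitute only closed terms for parameters. The difference matters. Suppose invariants for the new predicates must have no free individual variables. In a frame, let $X^q$ range over the post-fixed points of $\sem B$ in the empty context, and let $q$ be their join. The left rules are sound by distributivity, and the right rule is sound because $\sem S$ is one of those post-fixed points. So Lemma~\ref{lm:sound} still holds, and $\Ram$ remains underivable.
\end{remark}

Free variables in invariants let us quantify over relations.

\begin{lemma}
\label{lm:exists}
Let $D(X,\vec u)$ be a formula with no other free variables, and define $q\,\vec u\,\vec v\stackrel{\nu}{=}D(q\,\vec u,\vec u)$. In $\LJ^+$, a hypothesis $q\,\vec t\,\vec v$ yields a relation $X$ with $D(X,\vec t)$. Conversely, $W\,\vec v,\ D(W,\vec t)\seq q\,\vec t\,\vec v$ is derivable for every abstraction $W$.
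\end{lemma}
\begin{proof}
The first claim is the left rule for $q$, with $X=X^q\,\vec t$. For the second, use the invariant $S=\lambda\vec u\,\vec v.\ W\,\vec v\land D(W,\vec u)$. Under the hypothesis $S\,\vec u\,\vec v$, the abstraction $S\,\vec u$ is equivalent to $W$, so $D(S\,\vec u,\vec u)$ follows by replacement. \qed
\end{proof}

\begin{thm}
\label{th:ramproof}
$\Ram$ is derivable in $\LJ^+$, with one non-monotone definition and without the number sort.
\end{thm}
\begin{proof}
Call a binary relation $X$ a \emph{$c$-chain} if it is transitive, inhabited and contained in $\pr{below}\,c$, and if $X\,x\,y$ implies $\neg\neg\exists z.\,X\,y\,z$. Let $q$ be the predicate that Lemma~\ref{lm:exists} associates with this formula. Since chains are inhabited, $\forall x\,y.\,\neg\,q\,c\,x\,y$ expresses that there is no $c$-chain. By $H_1$, $H_2$ and $H_6$, it suffices to prove this by induction on $\pr{fin}\,c$. All goals below are $\bot$, so double negations can be dropped from hypotheses.

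The base case is $H_3$. For the step, suppose that $\pr{succ}\,c\,d$, that there is no $c$-chain, and that $X$ is a $d$-chain. Write $R$ for $\pr{col}\,c$. By $H_4$, a pair that is in $X$ and not in $R$ is in $\pr{below}\,c$. Define
\[
Y\,w\,y\ =\ \exists v.\ X\,w\,v\land X\,v\,y\land\forall z.\,(X\,v\,z\imp\neg R\,w\,z).
\]

We claim that $X\,w\,w'$ implies $\neg\neg\exists y.\,Y\,w\,y$. Assume $X\,w\,w'$ and $\neg\exists y.\,Y\,w\,y$. Then
\begin{equation}
\label{eq:dense}
X\,w\,v\quad\text{implies}\quad\neg\neg\exists z.\ X\,v\,z\land R\,w\,z,
\end{equation}
for otherwise any $y$ with $X\,v\,y$ would satisfy $Y\,w\,y$. Consider the relation
\[
W\,y\,z\ =\ X\,w\,y\land X\,y\,z\land R\,w\,y\land R\,w\,z,
\]
in which $w$ is free. It is transitive. By $H_5$ it is disjoint from $R$, so it is contained in $\pr{below}\,c$. By (\ref{eq:dense}), $W\,y\,z$ implies $\neg\neg\exists z'.\,W\,z\,z'$. Two uses of (\ref{eq:dense}), starting from $w'$, give a pair in $W$. So $W$ is a $c$-chain, and this contradiction proves the claim.

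Now $Y$ is contained in $X$, is transitive, and is disjoint from $R$, so it is contained in $\pr{below}\,c$. The claim supplies the other two conditions for $Y$ to be a $c$-chain. This is again a contradiction. \qed
\end{proof}

Under the encoding of $\mu B$ as $\lambda\vec u.\,\forall X.\,(BX\subseteq X)\imp X\,\vec u$, and the dual encoding of $q$, this is a proof in intuitionistic second-order logic. So the encoding of $\Ram$ is provable there, although $\Ram$ is not derivable in $\LK+\TS$. The last theorem shows that this example is typical of what non-monotone definitions add.

\begin{thm}
\label{th:complete}
A continuous sequent is valid if and only if it is derivable in $\LK^++\TA$.
\end{thm}
\begin{proof}
Soundness was noted above. Let $\Gamma\seq C$ be valid, and let $k\ge2$ bound its width and the arities and widths of its bodies. Call a classical $\omega$-derivation \emph{wide} if each formula in it has width at most $k$. Its sequents may have any number of free variables, taken from $v_0,v_1,\dots$.

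The usual proof of $\omega$-completeness~\cite{orey56} shows that $\Gamma\seq C$ has a wide derivation. Otherwise $\Gamma,\neg C$ is consistent, in the sense that $\bot$ has no wide derivation from it. Enumerate the formulae of width at most $k$, and add each one or its negation, keeping the finite set consistent. With $\exists x.A$ or $\neg\forall x.A$, add an instance for a fresh variable. With $p\,\vec y$, where $p=\mu B$, add some $p^n\,\vec y$; with $\neg p\,\vec y$, where $p=\nu B$, add some $\neg p^n\,\vec y$. The $\omega$-rules ensure that this is possible. The union of these sets defines a structure on the variables modulo equality, and a formula of width at most $k$ holds there exactly when it is in the union. Each $p$ is the union or intersection of its approximants, so by continuity the structure is standard. It refutes $\Gamma\seq C$, a contradiction.

We now verify the wide derivation in $\LK^++\TA$, using the truth predicate with $m=k$. An \emph{assignment} is a total functional relation $X$ from numbers to data, where $X\,n\,x$ means that $v_n$ has the value $x$. Every formula of width at most $k$ has the form $A\theta$, where the free variables of $A$ are among $\vec x$ and $\theta$ maps them to variables $v_n$. Say that $X$ \emph{satisfies} it if $T\code A$ holds of the values of $\vec x\theta$. By \textbf{T3}, this does not depend on the choice of $A$ and $\theta$.

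By \textbf{T1}--\textbf{T3} and Lemma~\ref{lm:approx}, if an assignment $X$ falsifies the conclusion of an inference, then some premise is falsified by $X$, or by the result of changing $X$ at the eigenvariable. The latter is an abstraction with the new value as a free variable.

Apply Lemma~\ref{lm:exists} to the formula ``$X$ is an assignment that falsifies the sequent with code $s$''. For the resulting $q$, the formula $\forall n\,x.\,\neg\,q\,s\,n\,x$ expresses that no assignment falsifies $s$. We have just seen that every inference preserves this property. Wide derivability is an arithmetical least fixed point, and $\TA$ says that it holds of $\Gamma\seq C$. By $\mathrm I\mathcal L$, no assignment falsifies this sequent. Any values of its finitely many free variables extend to an explicitly defined assignment, so $\Gamma\seq C$ follows by (\ref{eq:tarski}). \qed
\end{proof}

\section{Related work and conclusions}
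\label{sec:related}

The comparison of local and global proofs for first-order inductive definitions goes back to Brotherston and Simpson~\cite{bs11}, who proved the completeness of $\LKID$. Later work concentrated on cyclic proofs. Berardi and Tatsuta's counterexample to their equivalence with explicit induction~\cite{bt19} is the closest precedent for Theorem~\ref{th:ramsey}, since it too exhibits an incompleteness that is not G\"odelian. Their sequent, however, has a cyclic proof, and it becomes provable once arithmetic is added~\cite{bt17}. Ours resists both remedies. Further translations of cyclic proofs into inductive ones are given in~\cite{simpson17,cm25,go26}. They are effective and need only weak assumptions, whereas Theorem~\ref{th:width} uses true arithmetic; in exchange, it applies to non-regular proofs and has a converse. We know of no earlier exact description of what the local rules prove relative to arithmetic.

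Relative completeness comes from program logic~\cite{cook78}. Harel's arithmetical completeness theorem~\cite{harel79} assumes that finite sequences of data can be coded. Our results show what happens without that assumption, and Theorem~\ref{th:complete} shows that non-monotone co-induction can replace it.

That the stages of an inductive definition can be written with finitely many variables is classical~\cite{barwise77}. Theorem~\ref{th:width} may be seen as the counterpart of that fact for proofs. Provability with finitely many variables has long been studied in algebraic logic~\cite{monk71,hhm02}. Using Ramsey's theorem to obtain finite-dimensional algebras with no representation is Monk's idea~\cite{monk69}, and the frames of Theorem~\ref{th:ramsey} adapt it. Related constructions show that completion can destroy representability~\cite{hodkinson97} and that the omitting types theorem fails with finitely many variables~\cite{ans08}. What we add is that such algebras are models of (co-)induction with standard arithmetic, and that they account for all of its incompleteness. MacNeille completions have been applied to modal fixed point algebras by Santocanale~\cite{santocanale08} and to parameter-free second-order logic by Terui~\cite{terui18}. Our truth predicate separates positive from negative occurrences in the manner of Freyd~\cite{freyd90}.

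\medskip

Relative to arithmetic, then, monotone induction and co-induction amount to infinitary reasoning with finitely many variables. Neither deeper nesting of fixed points nor cyclic reasoning goes beyond this, while non-monotone definitions with open invariants do. Two questions remain. The proof of Theorem~\ref{th:general} is classical, both in comparing stages and in its treatment of schemes, and we do not know its intuitionistic analogue. It would also be useful to identify broad classes of specifications in which every valid sequent has a derivation of finite width. For such a class, the search for invariants could fail only for arithmetical reasons.

\appendix

\section{Proofs for Section~\ref{sec:frames} and Section~\ref{sec:truth}}

\noindent\textbf{Proof of Lemma~\ref{lm:descent}.}
We adapt the soundness proof of~\cite{bs11}. Let the proof have width $k$. Take a Boolean frame whose dimension exceeds $3k$ and suffices to interpret the productions and the end sequent. Interpret the inductive predicates by their simultaneous least fixed point, which is the join of its finite stages.

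A first-order formula of width at most $k$ can be evaluated whatever its quantifier depth: evaluate each quantified subformula in the context of its own free variables, and then weaken. By \textbf{F1} this agrees with our earlier definition. The identities (\ref{eq:subst}) and the soundness of the individual rules are obtained as before.

An \emph{annotation} of a sequent attaches a number to each inductive atom that is a member of the antecedent; the atom is then interpreted by the stage with that number. By distributivity, a sequent that fails has an annotation that fails.

Given a failing annotation of the conclusion of an inference, we find a failing annotation of some premise, such that the numbers do not increase along traces and decrease where an atom is unfolded. Suppose first that the inference is a case rule. The principal atom has a positive number $n$, since stage $0$ is empty. Stage $n$ is the join of the cases with their inductive atoms at stage $n-1$, so some premise fails with that annotation. The other rules are sound for arbitrary values of their side formulae, and stages commute with substitution. So some premise fails with the inherited numbers, and any new atoms can be annotated by distributivity. An atom that receives several numbers keeps the least.

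If the end sequent failed, this would produce an infinite branch. The trace on it that is unfolded infinitely often would give an infinite descending sequence of natural numbers. \qed

\medskip
\noindent\textbf{Proof of Lemma~\ref{lm:truth}.}
Take as defining clauses the equivalences in \textbf{T1} and \textbf{T2}. In the clause for a quantified formula, name the bound variable by the first $x_i$ that is not free in that formula. There are finitely many forms of clause, because the signature, $\Op$ and $\vec x$ are finite. So their right-hand sides combine, by a case distinction on the code, into a single abstraction. Write it as $F(Y,X)$, where $X$ replaces the positive occurrences of $T$ and $Y$ the negative ones. Define
\[
G(X)=\nu\big(\lambda Y.\,F(X,Y)\big),\qquad
T=\mu\big(\lambda X.\,F(G(X),X)\big),\qquad
T'=G(T).
\]
The variable $X$ is negative in $G(X)$ and hence positive in $F(G(X),X)$, so these expressions are well formed. Unfolding gives $T=F(T',T)$ and $T'=F(T,T')$. The clause for a formula refers only to smaller formulae, so induction on size shows that $T$ and $T'$ agree. Thus $T=F(T,T)$, and $T$ satisfies the defining clauses. All facts about codes that are used here, including the case distinctions, belong to $\TA$.

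We prove \textbf{T3} by induction on the size of $A$, simultaneously for the finitely many $\theta$. For an atom, the individual arguments have equal values and the abstractions $S_i$ are closed. The connectives are immediate. Suppose the clauses present $A$ as $\forall x_i.A'$ and $A\theta$ as $\forall x_j.A''$. Then $A''=A'\theta[i\mapsto j]$. Since $x_j$ is not free in $A\theta$, the hypothesis of \textbf{T3} holds for $A'$ and $\theta[i\mapsto j]$ once $y_i$ and $z_j$ are given a common value. The induction hypothesis now applies. The case of $\exists$ is the same. It follows from \textbf{T3} that \textbf{T1} holds for every choice of bound variable.

For \textbf{T4}, the propositional and structural rules follow from \textbf{T1}. For the left rule of $\forall$, \textbf{T1} and \textbf{T3} show that $T\code{\forall x_i.A}\vec x$ implies $T\code{A[x_j/x_i]}\vec x$. For the right rule with eigenvariable $x_j$, \textbf{T3} shows that the antecedents stay true when the value of $x_j$ changes, and we conclude by \textbf{T1}. The rules for $\exists$ are dual. The rule $\mathrm{eq}\mathcal R$ follows from \textbf{T2}. For $\mathrm{eq}\mathcal L$, if $x_i=x_j$ then by \textbf{T3} the substitution $[x_j/x_i]$ changes no truth value. \qed

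\end{document}
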